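# Second adjointness without the Bernstein decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bernstein's second adjointness theorem for all smooth complex representations of a reductive $p$-adic group. The geometric lemma and the positivity of one integral show that parabolic induction preserves finite generation. Applied to a single module, this gives an identity $T^n=hT^{n+1}$ in the Hecke algebra, from which the adjunction follows. We use no Bernstein decomposition, noetherianity, admissibility theorem or compactification.

## 1. Introduction

Let $G$ be the group of points of a connected reductive group over a non-archimedean local field $F$ of any characteristic. Representations are smooth and complex, with no finiteness assumption. Let $P=MU$ and $\bar P=M\bar U$ be opposite parabolic subgroups, and put $\delta(m)=|\det \mathrm{Ad}(m)|_{\operatorname{Lie}U}|$.

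For a representation $\sigma$ of $M$, let $i_P\sigma$ be the space of smooth functions $f:G\to\sigma$ with $f(umg)=\delta(m)^{1/2}mf(g)$. The group $G$ acts on it by right translation. The Jacquet modules of a representation $V$ of $G$ are
$$r_PV=\delta^{-1/2}\otimes V_U,\qquad r_{\bar P}V=\delta^{1/2}\otimes V_{\bar U}.$$
We write $j:V\to V_{\bar U}$ for the projection.

Fix a Haar measure on $\bar U$. The functions in $i_P\sigma$ supported in the open cell $P\bar U$ form a copy of $C_c^\infty(\bar U,\sigma)$. Integration identifies the $\bar U$-coinvariants of this space with $\sigma$. This gives the usual natural $M$-map
$$\eta_\sigma:\sigma\to r_{\bar P}\,i_P\sigma,\qquad \eta_\sigma\Big(\int_{\bar U}f\Big)=j(f)\quad\text{for } f \text{ supported in }P\bar U .$$

**Theorem (second adjointness).** *For all $\sigma$ and $V$, the map*
$$\Psi:\operatorname{Hom}_G(i_P\sigma,V)\to\operatorname{Hom}_M(\sigma,r_{\bar P}V),\qquad \varphi\mapsto r_{\bar P}(\varphi)\circ\eta_\sigma ,$$
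*is bijective.*

This is the main theorem of Bezrukavnikov and Kazhdan [BK, §6.3], who take $G$ split. Their statement also describes the counit, as a map "asymptotic to the identity". We recover that description in §6. Their further results on intertwining operators and the Plancherel functional are not treated here.

### Known proofs

The admissible case is due to Casselman [Ca]. The general theorem is due to Bernstein [Be], who deduced it from his stabilization theorem; see [Re, VI.9] for a full account. Bushnell [Bu] gave a proof by localization of Hecke algebras. Both proofs rest on the Bernstein decomposition and the noetherianity of Hecke algebras [BD].

The proof in [BK] constructs the counit from the wonderful compactification. It also takes from [BD] the noetherianity of the Hecke algebra of $G\times G$ and the finite generation of an induced bimodule.

Over $\mathbb Z[1/p]$, Dat [Da] proved many cases using integral models and types. Dat, Helm, Kurinczuk and Moss [DHKM] proved the general case using the work of Fargues and Scholze, and [HHS] proves a geometric generalization. A direct argument on the building was proposed in [MS], but its authors report that it is incomplete. Recently Glazer, Lapid, Mao and Shusterman [GLMS] used motivic integration to bound the stabilization exponent linearly in the level when $F$ has characteristic zero.

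### What is new

The contribution is the proof, which differs from the earlier ones in two places.

1. Finite generation of induced representations is usually deduced from Bernstein's structure theory [BD, 3.11]. We prove it directly (§3).
2. Finite generation of one induced module for each of $P$ and $\bar P$ gives stabilization as an identity in the Hecke algebra (Proposition 5). No chain condition is needed, and the identity applies to all representations at once.

The only inputs are the four standard facts in §2. All four are already used in proving the Bernstein decomposition, on which [Be], [Bu] and [BK] depend. No irreducible representation appears in the argument. We claim neither an effective exponent nor the theorem over $\mathbb Z[1/p]$.

Several ideas are classical. The compact support of cuspidal matrix coefficients, and their orthogonality to induced representations, go back to Harish-Chandra and Jacquet. Testing finite generation on Jacquet modules is Bernstein's idea; compare [AAG, Lemma 2.1.10]. The operator $T$, Lemma 3, and the passage from stabilization to adjunction come from Jacquet, Casselman and Bernstein. Finite generation of a module on which $T$ has been inverted is exploited, together with noetherianity, in [Be], [Bu] and [BK, §4]. We prove everything we need from this list.

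## 2. Standard facts

For a compact subgroup $C\subset G$, let $e_C$ be its Haar probability measure. We identify group elements with point masses. Compactly supported measures multiply by convolution and act on every representation. The locally constant ones form the Hecke algebra $\mathcal H$.

**(F1) Elementary properties of the functors** [BZ1, §2], [BZ2, §§1–2]. Let $N$ be the unipotent radical of a parabolic subgroup. A vector $v$ vanishes in $V_N$ if and only if $e_Cv=0$ for some compact open subgroup $C\subset N$, and then the same holds for all larger $C$. Parabolic induction and Jacquet functors are exact and commute with direct sums.

Jacquet functors preserve finite generation. Indeed, suppose that an open subgroup $K$ fixes generators $v_1,\dots,v_s$ of $V$. By compactness of $P\backslash G$, we can write $G$ as a finite union $\bigcup_k Pg_kK$. The vectors $g_kv_l$ then generate $V$ under $P$.

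**(F2) Cartan decomposition** [Ca, §1.4], [Re, Ch. V]. Let $A$ be a maximal split torus and $\Delta$ a set of simple roots. Put
$$A^+=\{t\in A:|\alpha(t)|\le1\text{ for all }\alpha\in\Delta\}.$$
Then $G=\Omega A^+\Omega$ for some compact set $\Omega$.

**(F3) Iwahori factorization** [Ca, §1.4], [Re, Ch. V]. There are an element $a$ in the centre of $M$ and a neighbourhood basis $\mathcal K$ of $1$, consisting of compact open subgroups of $G$, with the following properties. For $K\in\mathcal K$ put $K^-=K\cap\bar U$, $K^0=K\cap M$ and $K^+=K\cap U$. Then
$$K=K^-K^0K^+=K^+K^0K^-,\qquad\text{and hence}\qquad e_K=e_{K^-}e_{K^0}e_{K^+}.$$
The groups
$$K_n^-=a^{-n}K^-a^n,\qquad K_n^+=a^nK^+a^{-n}\qquad(n\in\mathbb Z)$$
increase with $n$. They exhaust $\bar U$ and $U$ respectively as $n\to+\infty$, and they shrink to $\{1\}$ as $n\to-\infty$. These conditions are unchanged if $(P,a)$ is replaced by $(\bar P,a^{-1})$.

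**(F4) The geometric lemma** [BZ2, 2.12]. Let $Q=LN$ be a parabolic subgroup of $G$. Then $r_Qi_P\sigma$ has a finite filtration whose successive quotients have the form
$$i^L_{P'}\big({}^g(r^M_{Q'}\sigma)\big).$$
Here $Q'\subset M$ and $P'\subset L$ are parabolic subgroups, and $g\in G$ conjugates a Levi factor of $Q'$ onto one of $P'$. This is the Mackey formula for the finitely many $Q$-orbits on $P\backslash G$.

## 3. Induction preserves finite generation

Call a representation $V$ *cuspidal* if $V_N=0$ for every proper parabolic subgroup $LN$.

**Lemma 1.** *If $P\ne G$, then $i_P\sigma$ has no nonzero cuspidal quotient.*

*Proof.* Suppose that $V$ is such a quotient. Choose $v\in V$ and a smooth linear form $\lambda$ with $\lambda(v)\ne0$. Let $G^1=\bigcap_\chi\ker|\chi|$, where $\chi$ runs over the $F$-rational characters of $G$. This is an open normal subgroup containing $U$. Put
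$$c(g)=\lambda(gv)\,\mathbf 1_{G^1}(g).$$

*The function $c$ has compact support.* For $\alpha\in\Delta$, let $N$ be the unipotent radical whose roots are the positive roots involving $\alpha$. By (F1), $e_Cv=0$ for some compact open subgroup $C\subset N$. For $t\in A^+$, every root of $N$ has absolute value at most $|\alpha(t)|$ at $t$. So if $|\alpha(t)|$ is small enough, $tCt^{-1}$ fixes $\lambda$, and
$$\lambda(tv)=\lambda(te_Cv)=0.$$
Apply this to every $\alpha$ and to the finitely many $\Omega$-translates of $v$ and $\lambda$. By (F2), there is an $\varepsilon>0$ such that $c$ is supported in
$$G^1\cap\Omega\,\{t\in A:\varepsilon\le|\alpha(t)|\le1\text{ for all }\alpha\in\Delta\}\,\Omega .$$
This set is compact, because $\Delta$ and the rational characters of $G$ together span $X^*(A)\otimes\mathbb Q$.

*Its integrals along $U$ vanish.* Let $x,g\in G$. For a sufficiently large compact open subgroup $C\subset U$, we have
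$$\int_Uc(xug)\,du=\operatorname{vol}(C)\,\mathbf 1_{G^1}(xg)\,\lambda(x\,e_C\,gv)=0,$$
since $V_U=0$.

Now let $E\in\mathcal H$ be the measure $\overline{c(g)}\,dg$. Every $f\in i_P\sigma$ is left $U$-invariant, so
$$(Ef)(x)=\int_G\overline{c(x^{-1}g)}\,f(g)\,dg=\int_{U\backslash G}\Big(\int_U\overline{c(x^{-1}ug)}\,du\Big)f(g)\,dg=0 .$$
Thus $E$ kills $i_P\sigma$, and hence its quotient $V$. But $\lambda(Ev)=\int_G|c|^2>0$, a contradiction. ∎

**Proposition 2.** *If $\sigma$ is finitely generated, so is $i_P\sigma$.*

*Proof.* We use induction on $\dim G$, and may assume $P\neq G$. Let $Q=LN$ run over representatives of the finitely many conjugacy classes of proper parabolic subgroups. By (F1) and the induction hypothesis for $L$, each quotient in (F4) is finitely generated. Hence each $r_Qi_P\sigma$ is finitely generated.

Lift finite generating sets of all these modules to $i_P\sigma$, and let $W$ be the $G$-subrepresentation generated by the lifts. Each map $r_QW\to r_Qi_P\sigma$ is onto, so $(i_P\sigma)/W$ is cuspidal. By Lemma 1, $W=i_P\sigma$. ∎

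## 4. Stabilization

Fix $K\in\mathcal K$, and put $e=e_K$ and $T=eae$. For $n\ge1$,
$$T^n=ea^ne=a^n\,e_{K_n^-}\,e=e\,e_{K_n^+}\,a^n. \tag{1}$$

To see this, expand either factor $e$ of $ea^ne$ as $e_{K^-}e_{K^0}e_{K^+}$. The element $a$ commutes with $K^0$, and both $a^{-n}K^+a^n$ and $a^nK^-a^{-n}$ lie in $K$. Hence
$$ea^ne=e_{K^-}a^ne=ea^ne_{K^+},$$
which gives the last two equalities in (1). The first follows by induction from $T\cdot ea^ne=ea\,e_{K^-}a^ne=ea^{n+1}e$.

From now on, $a$ acts on $V_{\bar U}$ without the twist by $\delta^{1/2}$.

**Lemma 3.** *Let $V$ be a representation of $G$, and let $v\in V^K$.*

- (a) $j(Tv)=a\,j(v)$.
- (b) $j(v)=0$ *if and only if $T^nv=0$ for some $n$.*
- (c) *If $w\in(V_{\bar U})^{K^0}$, then $a^nw\in j(V^K)$ for large $n$.*

*Proof.* By (1), $T^nv=a^ne_{K_n^-}v$. This gives (a), and together with (F1) it gives (b).

For (c), write $w=j(v')$. Averaging over $K^0$, we may assume that $K^0$ fixes $v'$. For large $n$ the group $K^+_{-n}$ also fixes $v'$, so $K^0K^+$ fixes $a^nv'$. Then $j(ea^nv')=j(e_{K^-}a^nv')=a^nw$. ∎

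Let $\sigma_K=C_c(K^0\backslash M)$, with $M$ acting by right translation. It is generated by $w_K=\mathbf 1_{K^0}$. Put $S=UK^0$. Since $P\backslash G$ is compact, the map $f\mapsto(g\mapsto f(g)(1))$ is an isomorphism
$$Y:=i_P\sigma_K\;\xrightarrow{\ \sim\ }\;C_c^\infty(S\backslash G)$$
(induction in stages). We use it as an identification, and set
$$y=\mathbf 1_{UK}=\mathbf 1_{SK^-}\in Y^K .$$
Let $d=[K^-:K^-_{-1}]$. Since $a$ normalizes $S$, the formula
$$(\tau f)(g)=d^{-1}f(ag)$$
defines a $G$-automorphism $\tau$ of $Y$.

**Lemma 4.**

- (a) $Ty=\tau y$.
- (b) *The vectors $\tau^{-n}y$, $n\ge0$, generate $Y$.*
- (c) *If $h\in\mathcal He$ and $hy=0$, then $hT^n=0$ for large $n$.*

*Proof.* The function $a^ny$ is the indicator of $SK^-a^{-n}=a^{-n}SK^-_{-n}$. Thus
$$a^ny=d^n\tau^n\,\mathbf 1_{SK^-_{-n}}. \tag{2}$$

(a) By (1) and (2), $Ty=e_{K^-}ay=d\,\tau\, e_{K^-}\mathbf 1_{SK^-_{-1}}=\tau y$.

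(b) By (2), the subrepresentation generated by these vectors contains $\mathbf 1_{SK^-_{-n}}$ for every $n\geq0$. The subset $S\backslash S\bar U$ of $S\backslash G$ is open and homeomorphic to $\bar U$, and the groups $K^-_{-n}$ shrink to $\{1\}$. So the $\bar U$-translates of these indicators span $C_c^\infty(S\backslash S\bar U)$. The $G$-translates of this open subset cover $S\backslash G$, which proves (b).

(c) View $h$ as a compactly supported, right $K$-invariant function on $G$. For every $x\in G$,
$$0=(hy)(x^{-1})=\int_{UK}h(xg)\,dg=\frac{\operatorname{vol}(K)}{\operatorname{vol}(K^+)}\int_Uh(xu)\,du .$$
Take $n$ so large that $K_n^+$ contains the compact set $U\cap(\operatorname{supp}h)^{-1}(\operatorname{supp}h)$. Each coset $xK_n^+$ then either misses $\operatorname{supp}h$ or contains $xU\cap\operatorname{supp}h$. In both cases $h$ has integral zero over the coset. Hence $he_{K_n^+}=0$, and (1) gives $hT^n=he_{K_n^+}a^n=0$. ∎

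**Proposition 5.** *The vector $y$ generates $Y$. Moreover, there are $h,h'\in e\mathcal He$ and $n_0\geq1$ such that*
$$T^n=h\,T^{n+1}=T^{n+1}h'\qquad\text{for all }n\ge n_0. \tag{3}$$

*Proof.* Let $Y_0=\mathcal Hy$. By Lemma 4(a), $\tau Y_0\subset Y_0$. By Lemma 4(b), the increasing chain
$$Y_0\subset\tau^{-1}Y_0\subset\tau^{-2}Y_0\subset\cdots$$
has union $Y$. By Proposition 2, $Y$ is finitely generated, so $\tau^{-n}Y_0=Y$ for some $n$. Applying $\tau^n$ gives $Y_0=Y$.

In particular, the $K$-fixed vector $\tau^{-1}y$ equals $hy$ for some $h\in e\mathcal He$. Then $y=h\tau y=hTy$, that is,
$$(e-hT)\,y=0 .$$
Lemma 4(c) now gives $T^n=hT^{n+1}$ for large $n$.

The same argument for $(\bar P,a^{-1})$ gives an identity of this form for $ea^{-1}e$. The anti-automorphism of $\mathcal H$ induced by $g\mapsto g^{-1}$ turns it into $T^n=T^{n+1}h'$. ∎

For any representation $V$ of $G$, put $V^K_*=T^{n_0}V^K$. Then
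$$V_*^K=T^nV^K\ \text{ for all }n\ge n_0,\qquad\text{and }T\text{ is bijective on }V_*^K. \tag{4}$$
Indeed, $T^n=T^{n+1}h'$ gives the first assertion and the surjectivity of $T$ on $V_*^K$. The identity $T^{n_0}=hT^{n_0+1}$ gives injectivity. This is Bernstein's stabilization theorem, with an exponent independent of $V$.

## 5. Proof of the theorem

**Step 1.** *Both of the following maps are bijective:*
$$\operatorname{Hom}_G(Y,V)\xrightarrow{\ \varphi\mapsto\varphi(y)\ }V_*^K\xrightarrow{\ \ j\ \ }(V_{\bar U})^{K^0}. \tag{5}$$

The first map takes values in $V_*^K$ because $y=T^{n_0}\tau^{-n_0}y$. It is injective because $y$ generates $Y$. Given $v\in V_*^K$, define $\varphi(hy)=hv$ for $h\in\mathcal He$. This is well defined: if $hy=0$, then $hT^n=0$ for large $n$ by Lemma 4(c), while $v\in T^nV^K$ by (4). So $\varphi$ is a $G$-map with $\varphi(y)=v$.

The second map is injective by Lemma 3(b) and (4). By Lemma 3(a) and (4), its image is stable under $a$ and $a^{-1}$ and contains $a^{n_0}j(V^K)$. It therefore contains $a^{-n}j(V^K)$ for all $n$. By Lemma 3(c), it is all of $(V_{\bar U})^{K^0}$.

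**Step 2.** *The theorem holds for $\sigma=\sigma_K$.*

For any $\sigma$ and any $w\in\sigma^{K^0}$, let $[w]_K\in i_P\sigma$ be the right $K$-invariant function supported on $PK=PK^-$ whose value at $1$ is $w/\operatorname{vol}(K^-)$. It exists because $P\cap K=K^0K^+$. Its integral over $\bar U$ is $w$, so
$$\eta_\sigma(w)=j([w]_K). \tag{6}$$
In $Y$ we have $[w_K]_K=y/\operatorname{vol}(K^-)$.

Evaluation at $w_K$ identifies $\operatorname{Hom}_M(\sigma_K,r_{\bar P}V)$ with $(V_{\bar U})^{K^0}$, since $\delta$ is trivial on $K^0$. By (6),
$$\Psi(\varphi)(w_K)=j(\varphi(y))/\operatorname{vol}(K^-).$$
So $\Psi$ is a nonzero multiple of the composite (5), and is bijective.

**Step 3.** *The theorem holds for every $\sigma$.*

The groups $K^0$, for $K\in\mathcal K$, form a neighbourhood basis of $1$ in $M$. So every representation of $M$ is a quotient of a direct sum of modules $\sigma_K$, with $K$ varying. Choose an exact sequence $\sigma''\to\sigma'\to\sigma\to0$ in which $\sigma'$ and $\sigma''$ are such sums.

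By (F1), the source and target of $\Psi$, as functors of $\sigma$, both turn direct sums into products and cokernels into kernels. The map $\Psi$ is natural in $\sigma$. By Step 2 it is bijective for $\sigma'$ and $\sigma''$, and therefore for $\sigma$. ∎

## 6. The counit

By the theorem, $\eta$ is the unit of an adjunction. Its counit is
$$\beta_V=\Psi^{-1}(\mathrm{id}):i_Pr_{\bar P}V\to V.$$
As for any adjunction, the two triangle identities hold:
$$\beta_{i_P\sigma}\circ i_P(\eta_\sigma)=\mathrm{id},\qquad r_{\bar P}(\beta_V)\circ\eta_{r_{\bar P}V}=\mathrm{id}.$$

Call a natural transformation $\beta':i_Pr_{\bar P}\to\mathrm{id}$ *asymptotic to the identity* if, for every $K\in\mathcal K$ and all sufficiently large $n$,
$$\beta'_{\mathcal H}\big([\,j(e_Ka^ne_K)\,]_K\big)=e_Ka^ne_K . \tag{7}$$
Here $\mathcal H$ is the left regular representation.

**Corollary 6.** *The counit $\beta$ is the unique natural transformation that is asymptotic to the identity. For $w\in(V_{\bar U})^{K^0}$, it sends $[w]_K$ to the unique lift of $w$ in $V_*^K$.*

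*Proof.* Let $s:\sigma_K\to r_{\bar P}V$ be the $M$-map sending $w_K$ to $w$. The map $\beta_V\circ i_P(s):Y\to V$ sends $y/\operatorname{vol}(K^-)$ to $\beta_V([w]_K)$. So this vector lies in $V_*^K$, by (5). Its image under $j$ is $w$, by (6) and the second triangle identity. This proves the formula for $\beta_V([w]_K)$. Since $T^n\in\mathcal H^K_*$ for $n\ge n_0$, it also proves (7) for $\beta$.

Conversely, suppose that $\beta'$ satisfies (7). Let $v\in V^K$. Naturality for the map $\mathcal H\to V$, $h\mapsto hv$, gives
$$\beta'_V([j(T^nv)]_K)=T^nv$$
for all large $n$, with a threshold independent of $v$. By (4) and (5), $\beta'_V$ and $\beta_V$ therefore agree on every $[w]_K$.

As $K$ and $w$ vary, these vectors generate $i_Pr_{\bar P}V$. Indeed, $r_{\bar P}V$ is a quotient of a direct sum of modules $\sigma_K$, and $[w_K]_K$ generates $i_P\sigma_K$ by Proposition 5. Hence $\beta'=\beta$. ∎

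**Comparison with [BK].** The bimodule $i_Pr_{\bar P}\mathcal H$ is the space of locally constant, compactly supported measures on
$$X=(G/U\times G/\bar U)/M.$$
Condition (7) says that, for large $n$, the invariant probability measure on the $K\times K$-orbit of $(a^n,1)$ in $X$ is sent to the one on $Ka^nK\subset G$. The map $\mathsf B_I$ of [BK] has this property for congruence subgroups, with compatible normalizations of measures [BK, §5.3]. By uniqueness it equals $\beta_{\mathcal H}$, so the triangle identities above are those of [BK, §6.3]. This comparison is not used in any of our proofs.
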